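\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}

\title{Hypersurface complements, higher products, and the range of formality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cogolludo-Agust\'{\i}n and Matei proved that complements of plane projective curves are formal. We find the exact range of this theorem. All hypersurfaces in $\PP^n$ have formal complement if and only if $n\le 3$. In $\PP^4$, a quadric and three hyperplanes give a counterexample of the least possible degree. More precisely, a hypersurface complement in $\PP^n$ has a $C_\infty$-model on its cohomology with operations of arity at most $\lfloor n/2\rfloor+1$, and this bound is optimal for every $n\ge2$. In an arbitrary smooth projective variety $X$ of dimension $n\ge 3$, all hypersurface complements are formal if and only if $n=3$, $b_1(X)=0$, and $X$ has Picard number one.
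\end{abstract}

\maketitle

\section{Introduction}

A smooth complex variety $U$ is formal when its algebra of differential forms is quasi-isomorphic to its cohomology algebra. In general, to recover the former from the latter one has to supplement the cup product $\mu_2$ with higher products $\mu_3,\mu_4,\dots$, which refine the Massey products. We call the \emph{length} $\ell(U)$ the least $r\ge2$ such that all products beyond $\mu_r$ can be chosen to vanish. Thus $U$ is formal exactly when $\ell(U)=2$.

Complements of hyperplane arrangements are formal by Brieskorn's work~\cite{Brieskorn}. In~\cite{CM}, Cogolludo-Agust\'{\i}n and Matei presented the cohomology algebra of the complement of an arbitrary curve in $\PP^2$ by logarithmic forms, and deduced that this complement is formal. Another proof is due to M\u{a}cinic~\cite{Macinic}. In large dimension the analogous statement fails. Using the subspace arrangements of Denham and Suciu~\cite{DS}, Fern\'andez de Bobadilla~\cite{Bobadilla} found a polynomial in $11$ variables with non-formal Milnor fiber and trivial geometric monodromy, so that its zero set has non-formal complement. See~\cite{Suciu-Milnor,IN} for recent developments of this construction. The Massey product in his example has degree $8$, so generic linear sections preserve it down to $\PP^8$ and no further.

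In this paper we locate the dimension where formality stops, and we measure its failure in every larger dimension. We prove in Theorem~\ref{thm-length} that
\[
\max_{V\subset\PP^n}\ \ell(\PP^n\setminus V)=\Big\lfloor \frac n2\Big\rfloor+1\qquad(n\ge2),
\]
where $V$ runs over all hypersurfaces, with arbitrary singularities. In particular, every surface in $\PP^3$ has formal complement, and some hypersurface in $\PP^4$ does not. In $\PP^4$ such hypersurfaces exist precisely in degrees $d\ge5$ (Proposition~\ref{prop-quintic}).

We then replace $\PP^n$ by any smooth projective variety $X$ of dimension $n\ge3$. Theorem~\ref{thm-class} states that \emph{all hypersurface complements in $X$ are formal if and only if $n=3$, $b_1(X)=0$, and the Picard number $\rho(X)$ is $1$}. For surfaces the condition $b_1(X)=0$ is sufficient. We do not classify the irregular surfaces with this property.

The proofs run as follows. The upper bounds come from counting weights in Morgan's model~\cite{Morgan}. This is a known method: see~\cite{Dupont,CH} for the principle that purity implies formality, and~\cite{CS} for higher products compatible with Hodge theory. The cohomology of a hypersurface complement need not be pure, but the weights on $H^k$ lie between $k+1$ and $2k$ for $k>0$, and this is enough.

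The main work is to show that these bounds cannot be improved. We deform the differential to $d+s\eta$, where $\eta$ is a logarithmic $1$-form. The relation between this deformation, Massey products, and Jordan blocks of the monodromy is due to Papadima--Suciu, Kohno--Pajitnov, and Pajitnov, among others (\cite{PS,KP,Pajitnov}; see~\cite[\S1.1]{Suciu-Jordan} for its history). On the complement in $\CC^{2m}$ of
\[
x_1\cdots x_m\Big(y_1\cdots y_m+\sum_{i=1}^m(x_i-1)y_i\Big)=0
\]
we write down a closed form that can be deformed up to order $s^{m-1}$ and no further. This forces $\mu_{m+1}\neq0$ in every model. Finite maps carry the case $m=2$ to all varieties of dimension at least four. For threefolds we give two further constructions, one from a pencil of surfaces and one from the Poincar\'e bundle.

The same hypersurfaces have non-semisimple Alexander modules with respect to an algebraic map to $\CC^*$. The authors of~\cite{EGHMW,EHMW} point out that they know no smooth variety with this property. Corollary~\ref{cor-jordan} gives the largest possible Jordan block at the eigenvalue $1$ in each degree.

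\section{Settings}

Varieties are complex and quasi-projective. A hypersurface is a non-empty reduced divisor. Cohomology has complex coefficients unless we indicate otherwise. In this section $U$ is a smooth connected variety of dimension $n$, and $\cA^*(U)$ is its algebra of complex $C^\infty$ forms.

We shall use two standard facts. A smooth affine variety has no cohomology above its complex dimension. A morphism of varieties is a locally trivial fibration over a dense Zariski open subset of its target~\cite{Verdier}.

\subsection{Models and weights}

\begin{definition}
A \emph{model} of $U$ is a $C_\infty$-algebra $(H^*(U),\mu_2,\mu_3,\dots)$, with zero differential and $\mu_2=\cup$, together with a $C_\infty$-morphism $(\psi_r)_{r\ge1}$ to $\cA^*(U)$ such that $\psi_1$ induces the identity in cohomology. The \emph{length} $\ell(U)$ is the least $r\ge2$ for which some model has $\mu_j=0$ for all $j>r$.
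\end{definition}

Recall that $\mu_r$ has $r$ arguments and degree $2-r$, and that $\mu_r$ and $\psi_r$ vanish on shuffle products. Models exist, the length is a homotopy invariant, and $U$ is formal if and only if $\ell(U)=2$; see~\cite{Kadeishvili,CG}.

Write $U=\overline U\setminus D$, with $\overline U$ smooth and projective and $D=\bigcup D_i$ a simple normal crossing divisor. Put $D_I=\bigcap_{i\in I}D_i$ and
\[
M^k_w=\bigoplus_{|I|=w-k}H^{2k-w}(D_I;\QQ)(k-w).
\]
Restrictions, cup products, and Gysin maps make $M=\bigoplus M^k_w$ a commutative differential graded algebra, whose structure maps are morphisms of Hodge structures. By Deligne and Morgan~\cite{Deligne,Morgan} (see also~\cite[\S2]{Dupont}), $M$ is quasi-isomorphic to the algebra of rational polynomial forms on $U$, and $H^k(M_w)=\Gr^W_wH^k(U;\QQ)$. We use the following properties of the weight filtration~\cite[\S3.2]{Deligne}.
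\begin{enumerate}[(W1)]
\item The weights of $H^k(U)$ lie between $k$ and $\min(2k,2n)$.
\item $\Gr^W_{2k}H^k(U;\QQ)$ is a sum of copies of $\QQ(-k)$.
\item $W_kH^k(U)$ is the image of $H^k(X)$, for any smooth compactification $X$ of $U$.
\end{enumerate}

\begin{proposition}\label{prop-hodge}
There is a model of $U$, defined over $\QQ$ on $\Gr^WH^*(U;\QQ)$, in which every $\mu_r$ is a morphism of Hodge structures. For $r\ge3$, the product $\mu_r$ vanishes if one of its arguments has degree $0$.
\end{proposition}

\begin{proof}
Polarizable rational Hodge structures form a semisimple category. Hence the complex $M^{>0}$ contracts onto its cohomology by an inclusion, a projection, and a homotopy that are morphisms of Hodge structures. The transferred $C_\infty$-operations~\cite{CG} are rational combinations of composites of these maps and the product. Since $M^0=\QQ$, it remains to adjoin a unit.
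\end{proof}

We call this the \emph{Hodge model}. All our upper bounds use it, so they also hold over $\QQ$. Our lower bounds are proved over $\CC$, so they hold over $\QQ$ as well.

\subsection{Twisted complexes}

Let $R=\CC[[s]]$, and let $\eta$ be a closed $1$-form on $U$. The complex
\[
\big(\cA^*(U)[[s]],\ \nabla=d+s\,\eta\wedge\big)
\]
computes $H^*(U;L)$, where $L$ is the rank one local system of $R$-modules with monodromy $\gamma\mapsto\exp(-s\int_\gamma\eta)$. Adding $d\varphi$ to $\eta$ conjugates $\nabla$ by $e^{s\varphi}$. So only the class of $\eta$ matters, and we denote this class by $\eta$ too.

The space $H^*(U;L)$ is a module over $H^*(U)$. Setting $s=0$ gives a map $H^*(U;L)\to H^*(U)$, and a preimage of a class $b$ will be called a \emph{lift} of $b$.

Let $A[[s]]\to B[[s]]$ be an $R$-linear chain map that is a quasi-isomorphism modulo $s$. Its cone is acyclic modulo $s$. By successive approximation, the map is therefore a quasi-isomorphism, both over $R$ and modulo every power of $s$.

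\begin{lemma}\label{lem-twist}
For any model of $U$ there is a differential
\[
\delta=\sum_{j\ge1}s^j\delta_j,\qquad \delta_j(b)=\pm\mu_{j+1}(\eta,\dots,\eta,b),
\]
on $H^*(U)[[s]]$, and a quasi-isomorphism $\Psi:(H^*(U)[[s]],\delta)\to(\cA^*(U)[[s]],\nabla)$ that reduces to $\psi_1$ modulo $s$.
\end{lemma}

\begin{proof}
We may use the form $\psi_1(\eta)$ to define $\nabla$. The class $\eta$ has degree $0$ in the bar construction, so $\eta^{\otimes j}$ is a multiple of a shuffle product for $j\ge2$. Hence $\mu_j(\eta,\dots,\eta)=0$ and $\psi_j(\eta,\dots,\eta)=0$ for $j\ge2$. Put $\Psi(b)=\sum_{j\ge0}\pm s^j\psi_{j+1}(\eta,\dots,\eta,b)$, with the signs of the bar construction. Evaluated on $(\eta,\dots,\eta,b)$, the relations defining an $A_\infty$-algebra and an $A_\infty$-morphism become $\delta^2=0$ and $\nabla\Psi=\Psi\delta$.
\end{proof}

\begin{lemma}\label{lem-detect}
Fix $k$ and $m\ge1$. Suppose that $H^k(U)$ is spanned by the classes $[\beta(0)]$ of a family of series $\beta(s)\in\cA^k(U)[[s]]$ satisfying $\nabla\beta=s^m\omega_\beta$, with $\omega_\beta\in\cA^{k+1}(U)$. Then, in every model,
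\[
\delta_1=\dots=\delta_{m-1}=0\ \text{ on }H^k(U),\qquad \delta_m[\beta(0)]=[\omega_\beta].
\]
If $[\omega_\beta]\ne0$, then $[\beta(0)]$ has no lift.
\end{lemma}

\begin{proof}
Modulo $s^m$, the series $\beta$ is a cocycle. It is therefore cohomologous modulo $s^m$ to some $\Psi(b(s))$, where $b(0)=[\beta(0)]$ and $\delta b(s)\equiv0 \pmod{s^m}$. Let $j<m$, and assume that $\delta_1,\dots,\delta_{j-1}$ vanish on $H^k(U)$. The coefficient of $s^j$ gives $\delta_jb(0)=0$. Since the classes $b(0)$ span, $\delta_j=0$ on $H^k(U)$.

Next, $\Psi$ commutes with the connecting homomorphisms of $0\to\CC\to R/s^{m+1}\to R/s^m\to0$. This gives $\delta_mb(0)=[\omega_\beta]$. Finally, any series with constant term $b(0)$ has differential $s^m[\omega_\beta]$ modulo $s^{m+1}$.
\end{proof}

\begin{lemma}\label{lem-formal}
Let $U$ be formal, and let $b_i\in H^k(U)$ satisfy $\eta b_i=0$. Then the $b_i$ have lifts $\tilde b_i$. If moreover $\sum a_ib_i=0$ for some classes $a_i\in H^*(U)$, the lifts can be chosen so that $\sum a_i\tilde b_i=0$.
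\end{lemma}

\begin{proof}
Take quasi-isomorphisms $\cA^*(U)\leftarrow\cM\to H^*(U)$ of commutative differential graded algebras that induce the same identification of $H^*(\cM)$ with $H^*(U)$. Twist all three algebras by a cocycle of $\cM$ representing $\eta$. This identifies $H^*(U;L)$ with the cohomology of $(H^*(U)[[s]],s\eta)$, compatibly with the $H^*(U)$-module structures and with reduction modulo $s$. The constant series $b_i$ are cocycles of the last complex, and we take their classes.
\end{proof}

\begin{lemma}\label{lem-fiber}
\mbox{}
\begin{enumerate}[$(1)$]
\item If $\eta$ is not exact, then $H^0(U;\cE\otimes L)=0$ for every complex local system $\cE$ of finite rank.
\item Let $g:U\to\CC^*$ be a non-constant regular map and $\eta=dg/g$. A class that has a lift restricts to zero on $g^{-1}(t)$ for all but finitely many $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Along a loop on which $\eta$ has period $c\ne0$, the monodromy of $\cE\otimes L$ is $e^{-cs}A$ for a constant matrix $A$. Since $\det(e^{-cs}A-1)\neq0$ in the domain $R$, there are no non-zero invariants. This proves (1).

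For (2), let $g$ be a fibration over the cofinite set $T\subset\CC^*$. A lift of degree $k$ defines a section of $R^kg_*\CC\otimes L$ over $T$, where $L$ now refers to the form $dt/t$. Modulo $s$, its value at $t$ is the restriction of the given class to $g^{-1}(t)$. The section vanishes by (1).
\end{proof}

\section{Higher products on the cohomology algebra}

\subsection{The upper bound}

\begin{proposition}\label{prop-upper}
Let $V\subset\PP^n$ be a hypersurface, $n\ge2$, and $U=\PP^n\setminus V$.
\begin{enumerate}[$(1)$]
\item In the Hodge model, $\mu_r$ takes values in degrees $\ge2r-2$ for every $r\ge3$. Hence $\ell(U)\le\lfloor n/2\rfloor+1$.
\item If $n=2m\ge4$ and $\deg V\le n$, then $\ell(U)\le m$.
\end{enumerate}
\end{proposition}

\begin{proof}
The class of $V$ is a non-zero multiple of the hyperplane class, and it vanishes on $U$. So $H^k(\PP^n)\to H^k(U)$ is zero for $k>0$. By (W3), the weights of $H^k(U)$ are at least $k+1$ for $k>0$.

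Let $r\ge3$. Consider a non-zero value of $\mu_r$ on homogeneous arguments of degrees $k_1,\dots,k_r>0$. Its degree is $k=\sum k_i+2-r$, and by (W1) its weight $w$ satisfies
\begin{equation}\label{eq-weight}
k+2r-2=\sum_{i=1}^r(k_i+1)\le w\le 2k.
\end{equation}
Thus $k\ge2r-2$. Since $U$ is affine, $k\le n$, and (1) follows.

If $n=2m$ and $r=m+1$, then~\eqref{eq-weight} forces $k=n$ and $w=2n$. By (W2), the dimension of $\Gr^W_{2n}H^n(U)$ is at most that of
\[
F^nH^n(U)=H^0(\overline U,\Omega^n_{\overline U}(\log D)).
\]
Choose $\overline U$ to be a log resolution of $(\PP^n,V)$. A logarithmic $n$-form has at most a simple pole along each component of $V$, so it is a section of $\mathcal O_{\PP^n}(\deg V-n-1)$. There are no non-zero sections if $\deg V\le n$.
\end{proof}

\subsection{A family of hypersurfaces}

Fix $m\ge2$, and use coordinates $x_1,\dots,x_m,y_1,\dots,y_m$ on $\CC^{2m}$. Define
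\[
P=y_1\cdots y_m,\qquad f=P+\sum_{i=1}^m(x_i-1)y_i,\qquad U_m=\{x_1\cdots x_mf\ne0\}.
\]
Counting the hyperplane at infinity, $U_m$ is the complement of a hypersurface of degree $2m+1$ in $\PP^{2m}$.

We shall often replace the $x_i$ by the coordinates
\begin{equation}\label{eq-z}
z_1=x_1-1+y_2\cdots y_m,\qquad z_i=x_i-1\quad(i\ge2).
\end{equation}
In these coordinates $f=\sum z_iy_i$.

\begin{lemma}\label{lem-betti}
One has $\dim H^{2m-1}(U_m)\le1$ if $m\ge3$, and $\dim H^3(U_2)\le2$.
\end{lemma}

\begin{proof}
Let $N=\{f\neq0\}\subset\CC^{2m}$. For $J\subset\{1,\dots,m\}$, let $N_J$ be the subset of $N$ where $x_j=0$ for all $j\in J$. The open set $U_m$ is the complement of a normal crossing divisor in $N$. The Leray spectral sequence of its inclusion has $E_2^{p,q}=\bigoplus_{|J|=q}H^p(N_J)$. Therefore
\[
\dim H^{2m-1}(U_m)\le\sum_J\dim H^{2m-1-|J|}(N_J).
\]

If $J=\emptyset$, then~\eqref{eq-z} shows that $(y,f):N\to(\CC^m\setminus0)\times\CC^*$ is a bundle of affine spaces. So $N\simeq S^{2m-1}\times S^1$, and this term contributes $1$.

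If $0<|J|<m$, choose $i\notin J$ and replace $x_i$ by $x_i+P/y_i$. On $\{x_j=0,\ j\in J\}$ the function $f$ becomes
\[
\sum_{l\notin J}(x_l-1)y_l-\sum_{j\in J}y_j,
\]
which is part of a polynomial coordinate system. So $N_J\simeq S^1$. Since $2m-1-|J|\ge2$, this term contributes $0$.

If $|J|=m$, then $N_J=\CC^m\setminus Z$, where $Z$ is the zero set of $h=P-\sum y_i$. At a critical point of $h$ one has $P/y_i=1$ for all $i$. Hence $y_i=P\ne0$ and $h=(1-m)P\neq0$. So $Z$ is smooth, and the Gysin sequence gives $H^{m-1}(N_J)\cong H^{m-2}(Z)$.

Suppose that $|\partial h/\partial y_i|\le1/2$ for all $i$. Then $1/2\le|P/y_i|\le3/2$. This bounds $P^{m-1}=\prod_i(P/y_i)$, and hence bounds every $y_i$. So the gradient of $h$ is bounded away from $0$ outside a compact set, that is, $h$ is tame. By Broughton's theorem~\cite[Theorem~1.2]{Broughton}, every fiber of a tame polynomial on $\CC^m$ has the homotopy type of a bouquet of $(m-1)$-spheres. The last term therefore contributes $0$ if $m\ge3$, and $1$ if $m=2$.
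\end{proof}

\subsection{Construction of the forms}

On $U_m$ consider
\[
\nu=dx_1\wedge\dots\wedge dx_m\wedge dy_1\wedge\dots\wedge dy_m,\qquad
\eta=\sum_{i=1}^m\frac{dx_i}{x_i},\qquad
\Omega=\frac{\nu}{x_1\cdots x_mf}.
\]
For a holomorphic vector field $\xi$, contraction with $\xi$ satisfies
\begin{equation}\label{eq-div}
\nabla(\iota_\xi\nu)=\big(\dv\xi+s\,\eta(\xi)\big)\,\nu .
\end{equation}
For $0\le k\le m$, define
\[
\varphi_k=\frac1{x_1\cdots x_k}\,\partial_{x_{k+1}}\cdots\partial_{x_m}\Big(\frac1f\Big)
=(-1)^{m-k}(m-k)!\,\frac{y_{k+1}\cdots y_m}{x_1\cdots x_k\,f^{m-k+1}}.
\]
Let $E=\sum y_i\partial_{y_i}$ and $\kappa=(-1)^m(m-2)!$, and put
\[
\xi_0=\frac{\kappa}{f^m}E,\qquad \xi_k=x_k\varphi_k\,\partial_{x_k}\quad(1\le k\le m).
\]
Finally, set
\[
\beta(s)=\iota_{\xi_0}\nu+\sum_{k=1}^m(-s)^{k-1}\iota_{\xi_k}\nu,\qquad \alpha=\beta(0).
\]

\begin{proposition}\label{prop-forms}
The following properties hold.
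\begin{enumerate}[$(1)$]
\item $\nabla\beta=(-1)^{m+1}s^m\Omega$. In particular, $\alpha$ is closed.
\item The class of $\Omega$ in $H^{2m}(U_m)$ is non-zero.
\item If $m\ge3$, then $[\alpha]$ is a basis of $H^{2m-1}(U_m)$. If $m=2$, a basis is given by $[\alpha]$ and the class of $\tau=\frac{dx_1}{x_1}\wedge\frac{dx_2}{x_2}\wedge\frac{df}f$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Since $Ef=f+(m-1)P$, we have
\[
\dv\xi_0=\kappa\Big(\frac m{f^m}-\frac{m\,(f+(m-1)P)}{f^{m+1}}\Big)=-(-1)^mm!\,\frac{P}{f^{m+1}}=-\varphi_0 .
\]
Also $\eta(\xi_0)=0$. For $k\ge1$, the definitions give $\dv\xi_k=\varphi_{k-1}$ and $\eta(\xi_k)=\varphi_k$. By~\eqref{eq-div},
\[
\nabla\beta=\Big(-\varphi_0+\sum_{k=1}^m(-s)^{k-1}(\varphi_{k-1}+s\varphi_k)\Big)\nu=-(-s)^m\varphi_m\nu,
\]
and $\varphi_m\nu=\Omega$.

(2) Let $\Theta$ be the torus $|x_i|=1$, $|y_i|=c$, where $c^{m-1}>2m$. Write $\lambda=f-P$. On $\Theta$ we have $|\lambda|\le2mc<|P|$. So $\Theta\subset U_m$, and on $\Theta$
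\[
\frac1f=\sum_{j\ge0}\frac{(-\lambda)^j}{P^{j+1}}.
\]
The $j$-th term is homogeneous in $y$ of degree $-m-j(m-1)$. Only a term of degree $-m$ can contribute to the integral. Hence $\int_\Theta\Omega=\pm(2\pi i)^{2m}$.

(3) We have $\xi_0+\xi_1=\kappa f^{-m}E'$, where $E'=E-(m-1)y_2\cdots y_m\,\partial_{x_1}$. The field $E'$ annihilates all the $z_i$ of~\eqref{eq-z}. In the coordinates $(z,y)$, therefore, $E'=\sum y_i\partial_{y_i}$ and $\nu=dz_1\wedge\dots\wedge dz_m\wedge dy_1\wedge\dots\wedge dy_m$.

For small $\varepsilon>0$, the sphere $\Sigma=\{y=\bar z,\ \|z\|=\varepsilon\}$ lies in $U_m$. Indeed, on it $f=\varepsilon^2$ and every $x_i$ is close to $1$. Stokes' theorem gives
\[
\int_\Sigma\alpha=\kappa\,\varepsilon^{-2m}\int_\Sigma\iota_{E'}\nu
=\kappa\, m\,\varepsilon^{-2m}\int_{\{y=\bar z,\ \|z\|\le\varepsilon\}}\nu\neq0 .
\]
By Lemma~\ref{lem-betti}, this settles the case $m\ge3$.

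Let $m=2$. Then $\int_\Sigma\tau=0$, because $f$ is constant on $\Sigma$. Near $x=y=0$, the functions $x_1,x_2,f,y_2$ are local coordinates. So $\tau$ has a non-zero integral over the small torus $|x_1|=|x_2|=|f|=\varepsilon$, $y_2=0$. Thus $[\alpha]$ and $[\tau]$ are independent, and Lemma~\ref{lem-betti} applies again.
\end{proof}

\begin{proposition}\label{prop-lower}
In every model of $U_m$, the maps $\delta_1,\dots,\delta_{m-1}$ vanish on $H^{2m-1}(U_m)$, and
\[
\mu_{m+1}(\eta,\dots,\eta,[\alpha])=\pm[\Omega]\ne0 .
\]
In particular, $\eta\cup[\alpha]=0$, but $[\alpha]$ has no lift.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem-detect} to the series $\beta$ of Proposition~\ref{prop-forms}. When $m=2$, add the constant series $\tau$. It satisfies $\nabla\tau=0$, because $\eta\wedge\tau=0$.
\end{proof}

\begin{theorem}\label{thm-length}
For every $n\ge2$, the maximum of $\ell(\PP^n\setminus V)$ over all hypersurfaces $V\subset\PP^n$ equals $\lfloor n/2\rfloor+1$. If $n\ge4$ is even, the least degree of a hypersurface attaining the maximum is $n+1$.
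\end{theorem}

\begin{proof}
The upper bound is Proposition~\ref{prop-upper}(1), and it is automatically an equality for $n=2,3$. For $n\ge4$, put $m=\lfloor n/2\rfloor$. The variety $U_m\times\CC^{n-2m}$ is the complement of a hypersurface of degree $2m+1$ in $\PP^n$. It is homotopy equivalent to $U_m$, so its length is at least $m+1$ by Proposition~\ref{prop-lower}. The last assertion now follows from Proposition~\ref{prop-upper}(2).
\end{proof}

\section{Formality of complements in smooth projective varieties}

In this section $X$ is a smooth connected projective variety of dimension $n$.

\begin{proposition}\label{prop-positive}
Assume that $b_1(X)=0$, and that either $n=2$, or $n=3$ and $\rho(X)=1$. Then $U=X\setminus V$ is formal for every hypersurface $V$.
\end{proposition}

\begin{proof}
We show that $\mu_r=0$ for $r\ge3$ in the Hodge model. By (W1) and (W3), every class of positive degree has weight at least $2$. A non-zero homogeneous value of $\mu_r$ therefore has weight at least $2r\ge6$. For $n=2$ this contradicts (W1).

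Let $n=3$. Then (W1) forces $r=3$, the value has weight $6$, and all three arguments have weight $2$. Since $\rho(X)=1$, the divisor $V$ is ample and $U$ is affine. So the value lies in $\Gr^W_6H^3(U)$. The degrees of the arguments add up to $4$, and hence are $1,1,2$ in some order.

By (W2), the corresponding component of $\mu_3$ is a morphism from a sum of copies of $W_2H^2(U;\QQ)(-2)$ to a sum of copies of $\QQ(-3)$. By (W3), $W_2H^2(U;\QQ)$ is a quotient of $H^2(X;\QQ)/\QQ[V]$. The latter has no summand $\QQ(-1)$, by the Lefschetz theorem on $(1,1)$-classes. So the morphism is zero.
\end{proof}

\begin{proposition}\label{prop-four}
If $n\ge4$, then $X$ contains a hypersurface with non-formal complement.
\end{proposition}

\begin{proof}
Choose a finite surjective morphism $\pi:X\to\PP^n$. Let $U=U_2\times\CC^{n-4}\subset\PP^n$. Then $U'=\pi^{-1}(U)$ is a hypersurface complement in $X$.

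Suppose that $U'$ is formal. Since $\pi^*\eta\cup\pi^*[\alpha]=0$, Lemma~\ref{lem-formal} gives a lift of $\pi^*[\alpha]$ to $H^3(U';\pi^*L)$. The map $U'\to U$ is a proper map of oriented manifolds. Poincar\'e duality thus defines a transfer $\pi_*$, natural in the coefficient system on $U$, with $\pi_*\pi^*=\deg\pi$. The transfer of our lift is a lift of $(\deg\pi)[\alpha]$. This contradicts Proposition~\ref{prop-lower}.
\end{proof}

\begin{proposition}\label{prop-picard}
If $n=3$ and $\rho(X)\ge2$, then $X$ contains a hypersurface with non-formal complement.
\end{proposition}

\begin{proof}
Choose very ample line bundles $\cL_1,\cL_2$ with linearly independent Chern classes. Take general sections $p_1,p_2$ of $\cL_1$ and $q_1,q_2$ of $\cL_2$. Their four zero loci form a simple normal crossing divisor, and in particular have no common point. Consider the pencil
\[
S_t=\{Q_t=0\},\qquad Q_t=p_1q_1-t\,p_2q_2 .
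\]
Let $t\ne0$. At a base point, $dQ_t$ is a non-trivial linear combination of the differentials of those sections that vanish there. These differentials are independent, so $S_t$ is smooth along the base locus. By Bertini's theorem, $S_t$ is smooth for all but finitely many $t$. Being ample, it is then irreducible. After rescaling $q_2$, we may assume that $S_1$ is smooth.

Fix a countably infinite set $\Lambda\subset\CC\setminus\{0,1\}$ of values for which $S_t$ is smooth. Let $\sigma$ be a very general section of $\cL_1\otimes\cL_2$. By Bertini's theorem, for every $t\in\Lambda$ the surface $F_t=\{(1-t)\sigma=Q_t\}$ and the two curves
\begin{equation}\label{eq-curves}
S_t\cap\{\sigma=0\},\qquad S_1\cap\{\sigma=p_1q_1\}
\end{equation}
are smooth and irreducible. Define
\[
U=\{\sigma(\sigma-p_1q_1)(\sigma-p_2q_2)\ne0\},\qquad g_i=1-\frac{p_iq_i}\sigma,\qquad g=\frac{g_1}{g_2},\qquad\eta=\frac{dg}g,
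\]
and let $b=c_1(\cL_1)|_U$.

The class $b$ is the Gysin image of $1$ from the smooth divisor $U\cap\{p_i=0\}$, on which $g_i=1$. By the projection formula, $b\cup[dg_i/g_i]=0$ for $i=1,2$. Hence $\eta b=0$. If $U$ were formal, Lemmas~\ref{lem-formal} and~\ref{lem-fiber}(2) would show that $b$ vanishes on $g^{-1}(t)$ for some $t\in\Lambda$.

Now $g^{-1}(t)$ is the complement in $F_t$ of the two irreducible curves~\eqref{eq-curves}. Each is cut out on $F_t$ by a section of $\cL_1\otimes\cL_2$. So the kernel of $H^2(F_t)\to H^2(g^{-1}(t))$ is spanned by $c_1(\cL_1\otimes\cL_2)|_{F_t}$. The map $H^2(X)\to H^2(F_t)$ is injective by the Lefschetz hyperplane theorem. Thus $c_1(\cL_1)$ would be a multiple of $c_1(\cL_1\otimes\cL_2)$, contrary to our choice.
\end{proof}

\begin{proposition}\label{prop-irregular}
If $n=3$ and $b_1(X)>0$, then $X$ contains a hypersurface with non-formal complement.
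\end{proposition}

\begin{proof}
\emph{Step 1: a curve and a projection.}
Choose a smooth connected projective curve $C$ with a non-constant map to $\Pic^0(X)$. Let $\cP$ be the pull-back to $X\times C$ of a normalized Poincar\'e bundle. Then
\[
c_1(\cP)=\sum a_i\otimes c_i,
\]
where the $a_i$ form a basis of $H^1(X)$ and the classes $c_i\in H^1(C)$ are not all zero.

Embed $X$ in a projective space, and take general linear forms $l_0,l_1,l_2$. Consider
\[
\phi=(l_1/l_0,\ l_2/l_0):X\setminus\{l_0=0\}\to\CC^2,
\]
and denote the coordinates of $\CC^2$ by $(u,v)$. Over a dense Zariski open set $B_0\subset\CC^2$, the map $\phi$ is smooth, and its fibers are dense open subsets of smooth irreducible curve sections of $X$. By the Lefschetz theorem, $H^1(X)$ injects into the first cohomology of each such fiber, and of each of its dense Zariski open subsets.

Choose non-constant functions $u_0,v_0$ generating the function field of $C$. After adding constants to them, we may assume that the image of $(u_0,v_0)$ meets $B_0$. Then there is a cofinite set $T\subset\CC$ such that $C_T=u_0^{-1}(T)$ has the following two properties:
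\begin{enumerate}[(a)]
\item $u_0:C_T\to T$ is a finite unramified covering;
\item $(u_0,v_0)$ embeds $C_T$ as a closed curve of $T\times\CC^*$ contained in $B_0$.
\end{enumerate}

\emph{Step 2: the classes.}
The surface $B=(T\times\CC^*)\setminus C_T$ is affine. Let $\varpi:B\times_TC_T\to B$ be the finite covering induced by $u_0$. The function $v-v_0$ is a unit on its source. On $\phi^{-1}(B)$ define
\[
b_i=\phi^*\varpi_*\big(c_i\cup[d\log(v-v_0)]\big),\qquad \eta=\phi^*\frac{dv}v .
\]
Then $\eta b_i=0$, because $H^3(B)=0$.

The pulled-back covering $Y=\phi^{-1}(B)\times_TC_T\to\phi^{-1}(B)$ will also be denoted by $\varpi$. Note that $Y\subset X\times C$. Base change and the projection formula give
\[
\sum a_ib_i=\varpi_*\big(c_1(\cP|_Y)\cup[d\log(v-v_0)]\big).
\]
The bundle $\cP|_Y$ is trivial outside a nowhere dense closed subvariety $Z\subset Y$. Choose a hypersurface $V\subset X$ containing $\varpi(Z)$ and $X\setminus\phi^{-1}(B)$. On $U=X\setminus V$ we obtain
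\[
\eta b_i=0,\qquad\sum a_ib_i=0 .
\]
Suppose that $U$ is formal. Lemma~\ref{lem-formal} provides lifts $\tilde b_i\in H^2(U;L)$ with $\sum a_i\tilde b_i=0$.

\emph{Step 3: residues.}
The surface $\phi^{-1}(C_T)$ is smooth and irreducible, and its closure is a component of $V$. Remove from it the other components of $V$, and then finitely many fibers of $\phi$. This leaves a surface $S$ such that $\phi:S\to C^\circ$ is a locally trivial fibration with connected fibers over a cofinite set $C^\circ\subset C_T$.

The set $U\cup S$ is open in $X$, and $v\circ\phi$ is a unit on it. So $L$ extends across $S$, and there are residue maps $H^k(U;L)\to H^{k-1}(S;L)$. They commute with reduction modulo $s$ and, up to sign, with multiplication by the $a_i$.

In $C_T\times\CC^*$, the form $d\log(v-v_0)$ has a pole only along the graph of $v_0$, and this graph maps isomorphically onto $C_T\subset T\times\CC^*$. Hence the residue of $b_i$ is $\phi^*c_i$, up to a non-zero constant independent of $i$. Taking residues of the $\tilde b_i$, we get lifts $\tilde c_i\in H^1(S;L)$ of the $\phi^*c_i$ such that
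\begin{equation}\label{eq-residue}
\sum a_i\tilde c_i=0\quad\text{in }H^2(S;L).
\end{equation}

On $S$, the system $L$ is pulled back from the affine curve $C^\circ$, where it is defined by the non-exact form $dv_0/v_0$. Put $\cE=R^1\phi_*\CC$ on $C^\circ$. By Lemma~\ref{lem-fiber}(1), the Leray spectral sequence gives
\[
H^1(S;L)=H^1(C^\circ;L),\qquad H^2(S;L)=H^1(C^\circ;\cE\otimes L).
\]
Under these identifications, the product $H^1(X)\otimes H^1(S;L)\to H^2(S;L)$ is induced, up to sign, by the inclusion of the constant system $H^1(X)$ in $\cE$. Its kernel is a quotient of $H^0(C^\circ;(\cE/H^1(X))\otimes L)$, which is zero by the same lemma.

Thus~\eqref{eq-residue} forces $\tilde c_i=0$, and hence $\phi^*c_i=0$, for all $i$. But $H^1(C)\to H^1(S)$ is injective and some $c_i$ is non-zero. This is a contradiction.
\end{proof}

Propositions~\ref{prop-positive}--\ref{prop-irregular} together prove the following.

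\begin{theorem}\label{thm-class}
Let $X$ be a smooth connected projective variety of dimension $n\ge3$. The complements of all hypersurfaces in $X$ are formal if and only if
\[
n=3,\qquad b_1(X)=0,\qquad \rho(X)=1 .
\]
If $X$ is a smooth projective surface with $b_1(X)=0$, the complements of all curves in $X$ are formal.
\end{theorem}

\begin{corollary}
Let $X$ be $\PP^n$ or a smooth complete intersection of dimension $n\ge2$. All hypersurfaces in $X$ have formal complement if and only if $n\le3$.
\end{corollary}

\begin{proof}
By the Lefschetz theorem, $b_1(X)=0$, and $b_2(X)=1$ when $n\ge3$.
\end{proof}

\begin{remark}
Some hypothesis on surfaces is needed. Let $\cL$ be a line bundle of degree one on an elliptic curve. The complement of the zero and infinity sections in $\PP(\mathcal O\oplus\cL)$ has the homotopy type of the Heisenberg nilmanifold, which is not formal. We leave open which irregular surfaces have only formal curve complements.
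\end{remark}

\section{Examples}

\subsection{A quadric and three hyperplanes}

The variety $U_2$ is the complement in $\PP^4$ of
\[
x_0x_1x_2\big(y_1y_2+(x_1-x_0)y_1+(x_2-x_0)y_2\big)=0 .
\]
Here the obstruction to formality is an ordinary triple Massey product. In the chart $x_0=1$, put $\gamma=\iota_{\partial_{x_2}}\nu/(x_1f)$. The computation in Proposition~\ref{prop-forms} gives
\[
\eta\wedge\eta=0,\qquad\eta\wedge\alpha=d\gamma,\qquad\eta\wedge\gamma=\Omega .
\]
So $\langle\eta,\eta,[\alpha]\rangle$ contains $\pm[\Omega]$. Its indeterminacy is $\eta\cup H^3+H^1\cup[\alpha]$, and the first summand is zero by Proposition~\ref{prop-lower}.

The form $\alpha$ is regular on $N=\{f\ne0\}$. By the proof of Lemma~\ref{lem-betti}, its class is pulled back by $y:N\to\CC^2\setminus0$. On the torus $\Theta$ this map factors through a $2$-torus, so $[\alpha]|_\Theta=0$. The whole indeterminacy therefore integrates to zero over $\Theta$, whereas $\Omega$ does not. Hence the Massey product does not contain zero.

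\begin{proposition}\label{prop-quintic}
There is a hypersurface of degree $d$ in $\PP^4$ with non-formal complement if and only if $d\ge5$.
\end{proposition}

\begin{proof}
For $d\le4$, use Proposition~\ref{prop-upper}(2). For $d\ge5$, choose a compact deformation retract $K$ of $U_2$. Remove from $U_2$ a further $d-5$ hyperplanes $x_1=\text{const}$ that miss $K$, and call the result $U'$. If $U'$ were formal, then $[\alpha]|_{U'}$ would have a lift by Lemma~\ref{lem-formal}. So would $[\alpha]|_K$, and hence $[\alpha]$ itself. This contradicts Proposition~\ref{prop-lower}.
\end{proof}

\subsection{Jordan blocks of Alexander modules}

Let $g:U\to\CC^*$ be a regular map that is surjective on fundamental groups. Let $U^g$ be the associated infinite cyclic cover, with deck transformation $t$. For smooth varieties in general, upper bounds for the Jordan blocks of $t$ on the torsion of $H_k(U^g;\CC)$ are proved in~\cite{EGHMW}. A non-semisimple example with $U$ singular is given in~\cite[\S7]{EHMW}.

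\begin{corollary}\label{cor-jordan}
Fix $k\ge1$. Let $U$ run over hypersurface complements in projective spaces, and let $g$ run over maps as above. The largest size of a Jordan block of $t$ for the eigenvalue $1$ on the torsion of $H_k(U^g;\CC)$ is $\lfloor(k+1)/2\rfloor$.
\end{corollary}

\begin{proof}
Take $\eta=dg/g$. The ring $R$ is the completion of $\CC[t^{\pm1}]$ at $t=1$, via $t=e^{-2\pi is}$. By the universal coefficient theorem, blocks of size $j$ correspond to summands $R/s^j$ of $H^{k+1}(U;L)$. By Lemma~\ref{lem-twist}, these correspond to the elementary divisors $s^j$ of
\[
\delta:H^k(U)[[s]]\to H^{k+1}(U)[[s]].
\]

In the Hodge model $\eta$ has weight $2$. If we give $s$ weight $-2$, then $\delta$ is a polynomial matrix that preserves weights. It can be diagonalized in homogeneous bases over $\CC[s]$. An entry $s^j$ then joins a generator of weight $w\ge k+1$ to one of weight $w+2j\le2k+2$. Thus $j\le(k+1)/2$.

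For $k=2m-1\ge3$, take $U=U_m$ and $g=x_1\cdots x_m$. By Proposition~\ref{prop-lower}, the matrix of $\delta$ is divisible by $s^m$ and not by $s^{m+1}$. So it has the elementary divisor $s^m$. For $k=2m\ge4$, take $U_m\times\CC^*$ with the same $g$, and use the K\"unneth formula. For $k=1,2$, take $(\CC^*)^{k+1}$ with a coordinate function.
\end{proof}

\end{document}
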